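# A short proof of the Chen–Li bound for Tarski fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Li proved that, for fixed $k$, a fixed point of a monotone map $f:[n]^k\to[n]^k$ can be found with $O(\log^{\lceil (k+1)/2\rceil}n)$ queries. We give a short proof from first principles. It uses one lemma about coordinatewise maxima, two interleaved binary searches, and the fact that two of any three signs agree.

## 1. Introduction

Order $[n]^k=\{1,\dots,n\}^k$ coordinatewise. A map $f:[n]^k\to[n]^k$ is *monotone* if $x\le y$ implies $f(x)\le f(y)$. Every such map has a fixed point [Tar55]. We want to find one with few queries, where a query at $x$ returns $f(x)$.

### Previous results

For fixed $k$, the known upper bounds are as follows.

| Source | Queries |
|---|---|
| Dang, Qi and Ye [DQY] | $O(\log^k n)$ |
| Fearnley, Pálvölgyi and Savani [FPS22] | $O(\log^{\lceil 2k/3\rceil}n)$ |
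| Chen and Li [CL22] | $O(\log^{\lceil (k+1)/2\rceil}n)$ |
| Chen, Li and Yannakakis [CLY26] | $O(\log^{\lceil (k-1)/3\rceil+1}n)$ |
| Chen, Gao, Li, Rubinstein and Yannakakis [CGLRY26] | $O(\log^{1+\lceil\log_2((k+2)/3)\rceil}n)$ for $k\ge3$ |

Haslebacher and Lill [HL25] gave a second $O(\log^2 n)$ algorithm for $k=3$. A lower bound of $\Omega(\log^2n)$ holds for all $k\ge2$ [EPRY20], and the exponent is now known to grow logarithmically with $k$ (see [CGLRY26, Zól26]).

The last three rows give three known routes to the Chen–Li bound.

- The proof in [CL22] takes the three-dimensional inner algorithm of [FPS22] as a black box. It introduces an auxiliary problem $\mathrm{Tarski}^*$ and a refined version, and shows that they are equivalent. It then proves a decomposition theorem by simulating one algorithm inside another, keeping each simulated answer consistent with all earlier ones.
- The proof in [CLY26] uses that decomposition theorem, together with the safe partial-information functions of [CLY23].
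- The proof in [CGLRY26] uses the reduction of [CLY23, CLY26] to maps with a unique fixed point on every slice. It then analyses sets of candidate fixed points by a counting argument.

### What is new

We give a new proof of the Chen–Li theorem, in the following explicit form.

**Theorem.** *Let $n,k\ge1$ and $L=\lceil\log_2 (2n)\rceil$. A deterministic algorithm finds a fixed point of any monotone $f:[n]^k\to[n]^k$ with at most*
$$k\,3^{k-1}L^{\lceil (k+1)/2\rceil}$$
*queries. For fixed $k$ this is $O(\log^{\lceil (k+1)/2\rceil}n)$.*

The whole proof is Section 2, and it uses no outside result. It needs no decomposition theorem, no reduction to unique fixed points, and no separate three-dimensional algorithm. The map $f$ is never modified or simulated. Each recursive call may return any valid solution, regardless of what earlier calls returned.

The new step is to run two binary searches, either of which would solve a given $d$-dimensional subproblem. A step in a prescribed search costs a call in dimension $d-1$. However, three calls in dimension $d-2$ always yield a step in *one of the two* searches. So each factor of $\log n$ pays for two dimensions.

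The contribution is the proof. We do not recover the stronger bounds of [CLY26, CGLRY26].

Some ingredients are borrowed. The outer halving loop comes from [DQY, FPS22], and our "cuts" are a form of the inner problem of [FPS22], which is $\mathrm{Tarski}^*$ in [CL22]. Combining points by joins and meets goes back to [Tar55] and is used in [CL22, HL25]. Finishing with a single call in one dimension less also occurs in [CGLRY26].

## 2. The proof

### Cuts

Fix a box $X=\{x\in[n]^k:\ell\le x\le u\}$ with $f(X)\subseteq X$. A *half-integer* is an element of $\mathbb Z+\frac12$.

A *cut* is a vector $c$ of length $k$ of the following form. Exactly one entry, the *threshold*, is a half-integer $c_j\in[\ell_j-\frac12,u_j+\frac12]$. Every other entry $c_i$ is either an integer in $[\ell_i,u_i]$ or the symbol $*$.

Coordinates with integer entries are *frozen*. The others, including $j$, are *free*, and their number is the *dimension* of $c$. The *slice* of $c$ is the set of $x\in X$ with $x_i=c_i$ for all frozen $i$. A point $x$ of the slice is

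- a *positive solution* of $c$ if $x_j>c_j$ and $f_i(x)\ge x_i$ for all free $i$;
- a *negative solution* of $c$ if $x_j<c_j$ and $f_i(x)\le x_i$ for all free $i$.

To *solve* a cut is to find a solution of either sign.

**Lemma (gluing).** *Let $(\tau,a,w)$ and $(t,\alpha,w)$ be cuts, where $t$ and $a$ are integers, $|t-\tau|=|a-\alpha|=\frac12$, and $w$ lists the remaining entries. Given solutions of these two cuts with the same sign, we can solve $(\tau,*,w)$ with no further query. The same holds with any two coordinates in place of the first two.*

*Proof.* Let $x$ and $y$ be positive solutions of the first and second cut, and let $z$ be their coordinatewise maximum. Then $z$ lies in the slice of $(\tau,*,w)$. From $x_1>\tau$ we get $x_1\ge t=y_1$, and from $y_2>\alpha$ we get $y_2\ge a=x_2$. Hence $z_1=x_1>\tau$ and $z_2=y_2$.

Every other free coordinate of $(\tau,*,w)$ is free in both given cuts. So for each free coordinate $i$ of $(\tau,*,w)$, some $v\in\{x,y\}$ satisfies $f_i(v)\ge v_i=z_i$. By monotonicity, $f_i(z)\ge f_i(v)\ge z_i$. Thus $z$ is a positive solution.

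For negative solutions, take the coordinatewise minimum and reverse the inequalities. ∎

### Solving a cut

**Proposition.** *Every cut of dimension $d$ can be solved with at most $3^{d-1}L^{\lfloor d/2\rfloor}$ queries.*

*Proof.* We use induction on $d$. Renumber the coordinates so that $1,\dots,d$ are free and the threshold $\tau$ is in coordinate 1. Fix an integer $t\in[\ell_1,u_1]$ with $|t-\tau|=\frac12$.

**The case $d=1$.** Query the point $x$ of the slice with $x_1=t$. If $f_1(x)>\tau$, then by monotonicity the point of the slice with first coordinate $\tau+\frac12$ is a positive solution. If $f_1(x)<\tau$, the point with first coordinate $\tau-\frac12$ is a negative solution.

**Ladders.** Let $d\ge2$. From now on we display only the first two or three entries of a cut; the other entries are those of the given cut. Consider the cuts
$$
A_p=\begin{cases}(\tau,p)&\text{if $p$ is an integer,}\\ (t,p)&\text{if $p$ is a half-integer,}\end{cases}
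\qquad p=\ell_2-\tfrac12,\ \ell_2,\ \ell_2+\tfrac12,\ \dots,\ u_2+\tfrac12 .
$$
We call this sequence a *ladder* and its members *rungs*. Each rung has dimension $d-1$. By the Lemma, to solve the given cut $(\tau,*)$ it suffices to solve two consecutive rungs with the same sign.

Such a pair can be found by binary search. Label a solved rung $A_p$ as follows.

| | positive solution | negative solution |
|---|---|---|
| $p$ a half-integer | low | high |
| $p$ an integer | high | low |

If a low rung and a high rung are consecutive, their solutions have the same sign.

Since $f(X)\subseteq X$, the first rung is solved positively by the least point of its slice, and the last rung is solved negatively by the greatest point of its slice. So, without any query, the first rung is low and the last is high.

Starting with these two, we keep one low rung and one later high rung, together with their solutions. The rungs strictly between them form the *gap*, which initially has size at most $2n-1<2^L$. Whenever a rung in the gap is solved, it replaces the kept rung with the same label. Once the gap is empty, the given cut is solved.

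**The case $d=2$.** Each rung can be solved with one query. Repeatedly solving a middle rung of the gap empties it within $L$ queries.

**The case $d\ge3$.** The given cut is $(\tau,*,*)$. Coordinate 3 provides a second ladder, with rungs $B_p=(\tau,*,p)$ for integers $p$ and $B_p=(t,*,p)$ for half-integers $p$. We search both ladders at once, and it suffices to empty either gap.

While both gaps have size at least 2, perform the following round. In each gap choose rungs number $\lceil m/2\rceil$ and $\lceil m/2\rceil+1$, where $m$ is the size of that gap. Solving either of them reduces that size to at most $\lceil m/2\rceil$. Call the chosen rungs $A_a,A_\alpha$ and $B_b,B_\beta$, where $a,b$ are integers and $|a-\alpha|=|b-\beta|=\frac12$. Recursively solve the three cuts
$$(\tau,a,b),\qquad(t,\alpha,b),\qquad(t,a,\beta),$$
each of dimension $d-2$. **Two of the three solutions have the same sign.** Whichever two they are, the Lemma turns them into a solution of a chosen rung:

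| cuts solved with the same sign | glued in coordinates | rung solved |
|---|---|---|
| $(\tau,a,b)$ and $(t,\alpha,b)$ | 1, 2 | $(\tau,*,b)=B_b$ |
| $(\tau,a,b)$ and $(t,a,\beta)$ | 1, 3 | $(\tau,a,*)=A_a$ |
| $(t,\alpha,b)$ and $(t,a,\beta)$ | 2, 3 | $(t,\alpha,*)=A_\alpha$ |

Thus every round halves one of the gaps, rounding up. After at most $2L$ rounds, some gap has size at most 1. At most one more recursive call, of dimension $d-1$, empties it. By induction, the number of queries is at most
$$
2L\cdot3\cdot3^{d-3}L^{\lfloor d/2\rfloor-1}+3^{d-2}L^{\lfloor (d-1)/2\rfloor}\le3^{d-1}L^{\lfloor d/2\rfloor}.\qquad∎
$$

### Proof of the Theorem

Maintain points $\ell\le u$ with $f(\ell)\ge\ell$ and $f(u)\le u$, starting from $\ell=(1,\dots,1)$ and $u=(n,\dots,n)$. By monotonicity, $f$ maps the box $X$ between them into itself.

While $\ell\ne u$, choose $j$ with $\ell_j<u_j$. Use the Proposition on $X$ to solve the cut with threshold $\lfloor(\ell_j+u_j)/2\rfloor+\frac12$ in coordinate $j$ and $*$ elsewhere. Replace $\ell$ by the solution if it is positive, and replace $u$ by it if it is negative. This preserves the invariant.

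The number $m$ of values on side $j$ of the box drops to at most $\lceil m/2\rceil$, and no side grows. So after at most $kL$ cuts we have $\ell=u$, and then $\ell\le f(\ell)\le\ell$. Hence $\ell$ is a fixed point. The number of queries is at most
$$kL\cdot3^{k-1}L^{\lfloor k/2\rfloor}=k\,3^{k-1}L^{\lceil (k+1)/2\rceil}.\qquad∎$$

## 3. Time and space

The algorithm keeps no history of its queries. The recursion has depth at most $k$, and each level stores a constant number of points and cuts. So the algorithm stores $O(k^2)$ numbers in total.

Each call performs $O(k)$ arithmetic operations, plus $O(k)$ for each recursive call it makes. Every leaf of the recursion tree makes one query. The total work is therefore $O(k^2)$ arithmetic operations per query.
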